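\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{remark}
\newtheorem{defi}{Definition}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\def\e{\varepsilon}
\def\p{\partial}
\def\pb{\overline{\partial}}
\def\n{\nabla}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\Sph{\mathbb{S}^1}
\def\Ar{\mathbb{A}}
\def\J{\mathcal{J}}
\def\Jt{\widetilde{\mathcal{J}}}
\def\dom{\mathcal{D}}
\def\cyl{\mathcal{C}}
\def\mt{\widetilde m}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\title[Prescribed degrees for all $\e$]{Ginzburg-Landau minimizers with prescribed degrees for all $\e$: classification in thin domains and unbalanced minimizers in thick ones}
\author{Claude}
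\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the Ginzburg-Landau energy $E_\e$ in a smooth annular type domain $\dom\subset\R^2$ among maps having modulus one and degrees $(p,q)$ on the two boundary curves. No assumption is made on $\e$ or on the shape of $\dom$. If $p,q\ge1$ and $\capa(\dom)\ge2\pi\min(p,q)$, we prove that a minimizer exists if and only if $p=q$, and that it is then vortexless and unique up to a phase. Above a universal value of the capacity we solve the problem for all degrees: minimizers exist exactly when $p=q$ and $|p|\le N(\dom,\e)$. This picture fails for thick domains. In a disc with a small eccentric hole, and for one value of $\e$, we obtain global minimizers with vortices in all the classes $(p,1)$, $p\ge1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout the paper $\dom=\Omega\setminus\overline\omega$ is an \emph{annular type domain}, which means that $\Omega,\omega\subset\R^2\simeq\C$ are smooth, bounded and simply connected and that $\overline\omega\subset\Omega$. For $\e\in]0,\infty[$ we consider
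\[
E_\e(u)=\frac12\int_\dom|\n u|^2+\frac1{4\e^2}\int_\dom(1-|u|^2)^2
\]
on the set $\J=\{u\in H^1(\dom,\C)\,|\,|u|=1\text{ on }\p\dom\}$. Our notation is the following.
\begin{itemize}
\item For $a,b\in\C$ we write $a\cdot b=\re(\overline ab)$ and $a\wedge b={\rm Im}(\overline ab)$.
\item Both boundary curves are oriented counterclockwise, with unit tangent $\tau$. The outer normal to $\dom$ is $\nu$.
\item The degree of $u\in\J$ on a boundary curve is the integer $\frac1{2\pi}\int u\wedge\p_\tau u$, the integral being an $H^{1/2}$--$H^{-1/2}$ pairing.
\item $\J_{p,q}$ is the set of $u\in\J$ with degree $p$ on $\p\Omega$ and degree $q$ on $\p\omega$.
\end{itemize}
We study
\[
m_\e(p,q)=\inf_{\J_{p,q}}E_\e .
\]
A minimizer, if there is one, solves the semi-stiff problem
\begin{equation}\label{SS}
-\Delta u=\frac1{\e^2}u(1-|u|^2)\ \text{ in }\dom,\qquad |u|=1,\quad u\wedge\p_\nu u=0\ \text{ on }\p\dom .
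\end{equation}
Degrees may be lost under weak convergence, so that minimizers need not exist. The basic questions are to decide for which $(p,q,\e,\dom)$ they exist, whether they are unique, and whether they have vortices. The case $pq\le0$ is elementary (see Section \ref{SecBasic}), and complex conjugation reduces the other cases to $p,q\ge1$.

\begin{defi}
The domain $\dom$ is conformally equivalent to exactly one annulus $\Ar=\{R<|z|<1\}$. We let $L=-\ln R$, so that the capacity of $\dom$ is $\capa(\dom)=2\pi/L$. We call $\dom$ \emph{thin} when its capacity is large and \emph{thick} when it is small. A minimizer $u$ is \emph{unique up to a phase} if every minimizer has the form $\alpha u$ with $\alpha\in\Sph$.
\end{defi}

We prove three theorems. The first one settles the three questions as long as one of the two degrees stays below a critical value.

\begin{thm}\label{Thm1}
Let $\dom$ be an annular type domain and let $\e>0$. There is a number $\beta=\beta(\dom,\e)$, satisfying
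\[
\frac{\capa(\dom)}{2\pi}\le\beta\le1.28\,\frac{\capa(\dom)}{2\pi},
\]
such that the following holds for all $p,q\ge1$ with $n:=\min(p,q)\le\beta$.
\begin{enumerate}
\item $m_\e(n,n)$ is attained. The minimizer is unique up to a phase and does not vanish.
\item If $p\ne q$, then $m_\e(p,q)=m_\e(n,n)+\pi|p-q|$ and $m_\e(p,q)$ is not attained.
\end{enumerate}
In particular both assertions hold for every $\e>0$ if $\capa(\dom)\ge2\pi\min(p,q)$.
\end{thm}

\begin{remark}\label{RemRad}
\begin{enumerate}
\item In a circular annulus, uniqueness forces the minimizer to have the form $\rho(|z|)(z/|z|)^n$. Thus the radial solution is the only minimizer, for all $\e$, as soon as $R\ge{\rm e}^{-1/n}$.
\item The constant $2\pi$ cannot be lowered. Suppose that the radial solution is minimizing for all $\e$. Its energy tends to $\pi n^2L$ as $\e\to0$, whereas $m_\e(n,n)\le\pi(n-1)^2L+2\pi$ by Proposition \ref{PropKnown} below. Hence $\capa(\dom)\ge(2n-1)\pi$.
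\end{enumerate}
\end{remark}

Uniqueness for all $\e$ was known in two situations. Golovaty and Berlyand \cite{GB} treated very thin circular annuli (for $n=1$ they need $R>0.99$ or so). Farina and Mironescu \cite{FM} treated general domains under the condition $m_\e(n,n)<\delta_0\simeq0.045$, which holds when the capacity exceeds about $440\,n^2$. The closest result to the second assertion is due to Dos Santos and Rodiac \cite{DR}. They proved non existence for $p\neq q$ when $\dom$ is a thin \emph{circular} annulus and $\e$ is \emph{large}.

The second theorem gives the complete answer in thin domains. The thinness it requires depends neither on the degrees, nor on $\e$, nor on the shape.

\begin{thm}\label{Thm2}
Assume that $\capa(\dom)\ge500\pi$ and let $\e>0$. There is $N\in\{\lfloor\beta\rfloor,\lfloor\beta\rfloor+1\}$ such that, for $(p,q)\in\Z^2$,
\[
m_\e(p,q)\text{ is attained}\iff p=q\text{ and }|p|\le N .
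\]
Each minimizer is unique up to a phase and does not vanish. Moreover, for $p,q\ge1$,
\[
m_\e(p,q)=m_\e(n,n)+\pi(p+q-2n),\qquad n=\min(p,q,N).
\]
\end{thm}

To our knowledge, all the previous results on $m_\e(p,q)$ with $p\ne q$ and $\e<\infty$ assert non existence. In \cite[Section 5]{DR} it is expected that the shape and the size of the domain play no role in the non existence theorem of that paper. Theorem \ref{Thm1} confirms this for the shape. Our third theorem shows that the size does matter.

\begin{thm}\label{Thm3}
For every $\e_0>0$ there are $\e>\e_0$ and a disc $\omega$, with $\overline\omega\subset B(0,1)$, such that in $\dom=B(0,1)\setminus\overline\omega$
\[
m_\e(p,1)\text{ is attained for every }p\ge1 .
\]
All the corresponding minimizers have zeros, even for $p=1$.
\end{thm}

So there is no general non existence theorem for unbalanced degrees which holds for all $\e$, or for $\e$ above a threshold independent of the domain. (Theorem \ref{Thm3} does not exclude a threshold depending on the domain.) Solutions of \eqref{SS} with vortices were constructed for small $\e$ by Berlyand and Rybalko \cite{BR}, as \emph{local} minimizers.

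The paper is organized as follows.
\begin{itemize}
\item Section \ref{SecBasic} collects the known results that we use.
\item In Section \ref{SecExist} we prove Theorem \ref{Thm1}. The main point is a minimum principle for the functions $|u|^2\pm2h$, where $h$ is the stream function of the current $u\wedge\n u$.
\item Theorems \ref{Thm2} and \ref{Thm3} are proved in Sections \ref{SecNon} and \ref{SecUnbal}.
\end{itemize}

\section{Basic tools and earlier results}\label{SecBasic}

\subsection{Changing the degrees}
From now on we write $E$ for $E_\e$, and we subtract from the energy the cost of $p+q$ boundary bubbles:
\[
F(v)=E(v)-\pi(p+q)\ \text{ for }v\in\J_{p,q},\qquad \mt(p,q)=m_\e(p,q)-\pi(p+q).
\]

\begin{prop}\label{PropKnown}
\begin{enumerate}
\item {\rm(\cite[Lemma 4.4]{BM0} and the maximum principle.)} A minimizer $u$ is smooth in $\overline\dom$ and $|u|\le1$. If it is not constant, then $\p_\nu|u|>0$ on $\p\dom$.
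\item {\rm(\cite[Lemma 7]{Dos}.)} We have $m_\e(p,q)\le m_\e(p',q')+\pi|p-p'|+\pi|q-q'|$. In particular $\mt$ is non increasing in $p$ and in $q$.
\item {\rm(\cite[Section 2.2]{DR}.)} If $pq\le0$, then $m_\e(p,q)=\pi(|p|+|q|)$. This infimum is attained only for $p=q=0$, by the constants.
\item {\rm(\cite[Section 3.1]{DR}.)} Let $p,q\ge0$. There are $p'\in\{0,\dots,p\}$ and $q'\in\{0,\dots,q\}$ such that $m_\e(p',q')$ is attained and $\mt(p',q')=\mt(p,q)$.
\item {\rm(\cite[Lemma 1.2]{RS}.)} Let $u$ be a non constant minimizer in $\J_{p,q}$. If $u\wedge\p_\tau u<u\cdot\p_\nu u$ at some point of $\p\Omega$, then $\mt(p+1,q)<\mt(p,q)$.
\end{enumerate}
\end{prop}

We also need a classical estimate for scalar equations with quadratic growth in the gradient.

\begin{lem}[see \cite{AC}]\label{LemAC}
Let $Z\in W^{2,4}(\Ar,\R)$ be constant on each component of $\p\Ar$. If $|Z|\le M$ and $|\Delta Z|\le M(1+|\n Z|^2)$, then $\|Z\|_{W^{2,4}}\le C(M,R)$.
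\end{lem}

\subsection{Known existence and non existence results}
The following facts are not used in the proofs, but they complete the picture.
\begin{itemize}
\item $m_\e(1,1)$ is attained for all $\e$ if $\capa(\dom)\ge\pi$. Otherwise it is attained for large $\e$ and not for small $\e$ \cite{BM1,BGR}.
\item For $p\ge2$, $m_\e(p,p)$ is attained if $\dom$ is thin and $\e$ is large \cite{DR}.
\item For small $\e$, non existence holds in thick domains \cite{Mir}, and in certain subclasses of $\J_{p,q}$ \cite{Mis}.
\item The Dirichlet energy has no minimizer in $\J_{p,q}$ if $pq>0$ and $p\ne q$ \cite{HR}.
\end{itemize}

\subsection{The problem on a cylinder}
In Sections \ref{SecExist} and \ref{SecNon} we map $\dom$ conformally onto $\cyl=]0,L[\times(\R/2\pi\Z)$, with coordinates $(t,\theta)$, in such a way that $\p\Omega$ becomes $\{t=L\}$. Then
\[
E(v)=\int_\cyl\frac12|\n v|^2+\frac W4(1-|v|^2)^2 .
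\]
The shape of $\dom$ and the value of $\e$ only enter through the smooth weight $W$, and we shall only use that $W\ge0$. We let $\p=\frac12(\p_t-i\p_\theta)$, $\pb=\frac12(\p_t+i\p_\theta)$ and $\n^\perp=(-\p_\theta,\p_t)$.

It is useful to allow real degrees. Let $\Jt$ be the set of maps ${\rm e}^{i\alpha\theta}v$ with $\alpha\in\R$ and $v\in\J$, defined on the strip $]0,L[\times\R$. Integrals are always taken over one period. For $w\in\Jt$ we put
\[
K_w(t)=\int_0^{2\pi}w\wedge\p_\theta w\,(t,\theta)\,d\theta .
\]
The degrees of $w$ are $p=K_w(L)/2\pi$ and $q=K_w(0)/2\pi$, and $F(w)$ is defined as before. Since $\p_tw\wedge\p_\theta w=|\p w|^2-|\pb w|^2$, we have, by density of smooth maps in $H^1$,
\begin{equation}\label{Jac}
K_w(t_2)-K_w(t_1)=2\int_{\{t_1<t<t_2\}}|\p w|^2-|\pb w|^2 .
\end{equation}

\section{Existence and uniqueness result}\label{SecExist}

In this section we prove Theorem \ref{Thm1}. We first show that a vortexless solution is the unique minimizer when two functions attached to it are positive. We then construct solutions with this property.

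\subsection{The key argument}
By a \emph{vortexless solution} we mean a map $u=\rho\,{\rm e}^{i\varphi}\in\Jt$, smooth up to the boundary, such that $\rho>0$, $-\Delta u=Wu(1-|u|^2)$, and $\p_t\varphi=0$ on $\p\cyl$. Its two degrees are equal to the same real number $\kappa$.

Let $\sigma=\rho^2$. The field $\sigma\n\varphi$ is divergence free and tangent to $\p\cyl$. So there are a function $h$ on $\cyl$ and a number $I$, which we call the \emph{current} of $u$, such that
\[
\n^\perp h=\sigma\n\varphi,\qquad h(0,\cdot)=-I/2,\qquad h(L,\cdot)=I/2 .
\]
We have $\dive(\n h/\sigma)=0$, and an integration by parts gives
\begin{equation}\label{Kin}
\int_\cyl\sigma|\n\varphi|^2=\int_\cyl\frac{|\n h|^2}\sigma=2\pi\kappa I .
\end{equation}
We define
\[
A=\sigma-2h,\qquad B=\sigma+2h .
\]

\begin{lem}\label{LemSplit}
Let $u$ be a vortexless solution, let $v\in\Jt$ have degrees $(p,q)$, and let $w=v/u$. Then
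\begin{equation}\label{Split}
E(v)-E(u)\ge\pi I(p+q-2\kappa)+\int_\cyl A|\p w|^2+B|\pb w|^2 .
\end{equation}
\end{lem}

\begin{proof}
We expand $|\n(uw)|^2$ and integrate by parts the term $\n\sigma\cdot\n(|w|^2-1)$. Since $\Delta\sigma=2|\n u|^2-2W\sigma(1-\sigma)$ and $|w|=1$ on $\p\cyl$, we get
\[
E(v)-E(u)=\int_\cyl\frac\sigma2|\n w|^2+\n^\perp h\cdot(w\wedge\n w)+\frac{W\sigma^2}4(1-|w|^2)^2 .
\]
We drop the last term. The degrees of $w$ are $(p-\kappa,q-\kappa)$, so that
\[
\int_\cyl\n^\perp h\cdot(w\wedge\n w)=\pi I(p+q-2\kappa)-2\int_\cyl h\,(|\p w|^2-|\pb w|^2).
\]
It remains to use $\frac12|\n w|^2=|\p w|^2+|\pb w|^2$.
\end{proof}

The splitting of the energy goes back to \cite{LM}. For the semi-stiff problem it appears, as does the function $h$, in \cite{BR}. Comparing the stream function with the density is also a known device, see \cite{AJR,CR}. What makes it work here, for every $W$, is that $A$ and $B$ are supersolutions of elliptic equations.

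\begin{lem}\label{LemSyst}
If $u$ is a vortexless solution, then
\begin{equation}\label{Syst}
-\Delta A+\frac{|\n A|^2}{2\sigma}=-\Delta B+\frac{|\n B|^2}{2\sigma}=2W\sigma(1-\sigma),\qquad\sigma=\frac{A+B}2,
\end{equation}
with $(A,B)=(1+I,1-I)$ for $t=0$ and $(A,B)=(1-I,1+I)$ for $t=L$. Conversely, every smooth solution of this problem with $\sigma>0$ comes from a vortexless solution with current $I$ and degree $\kappa=\frac1{8\pi}\int_{\{t=L\}}\p_t(B-A)\,d\theta$.
\end{lem}

\begin{proof}
The sum and the difference of the two equations in \eqref{Syst} are
\[
\Delta\sigma=\frac{|\n\sigma|^2+4|\n h|^2}{2\sigma}-2W\sigma(1-\sigma),\qquad\Delta h=\frac{\n\sigma\cdot\n h}\sigma,
\]
where $h=(B-A)/4$. The second one says that $\n^\perp h/\sigma$ is a gradient $\n\varphi$ on the strip. The first one then reads $\Delta\rho=\rho|\n\varphi|^2-W\rho(1-\rho^2)$.
\end{proof}

\subsection{Construction of vortexless solutions}
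Our barriers are the radial harmonic maps. For $s\in[0,1]$ and $x=2t/L-1$, the map $\frac{\cosh(sx)}{\cosh s}{\rm e}^{2is\theta/L}$ is a vortexless solution for the weight $W=0$, with degree $2s/L$. The associated quantities are
\[
\sigma_s=\frac{\cosh^2(sx)}{\cosh^2s},\qquad B_s(x)=A_s(-x)=\frac{1+2sx+{\rm e}^{2sx}}{2\cosh^2s},\qquad I_s=\tanh s+\frac s{\cosh^2s}.
\]
The function $s\mapsto I_s$ is increasing on $[0,1]$. It takes the value $1$ at the root $s_*$ of $s(1+\tanh s)=1$, and $s_*<0.64$. Since $A_s$ and $B_s$ are convex, they lie above their tangents at the boundary:
\begin{equation}\label{Lin}
A_s\ge1-I_s+c_s\Big(1-\frac tL\Big),\qquad B_s\ge1-I_s+c_s\frac tL,\qquad c_s=4s(1-\tanh s).
\end{equation}

\begin{defi}
A vortexless solution is \emph{admissible}, with parameter $s\in[0,1]$, if $I=I_s$, $\sigma\le1$, $A\ge A_s$ and $B\ge B_s$.
\end{defi}

An admissible solution satisfies $\sigma_s\le\sigma\le1$, so $|u|\ge1/\cosh s$. If $s=0$ it is constant. Moreover
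\begin{equation}\label{KapBound}
I_s\le\kappa L\le2s .
\end{equation}
Indeed, $h$ minimizes $\int|\n h|^2/\sigma$ among functions with the same boundary values. This minimum lies between the corresponding minima for the weights $1$ and $1/\sigma_s$, which are $2\pi I_s^2/L$ and $4\pi sI_s/L$. We conclude with \eqref{Kin}.

\begin{prop}\label{PropConstr}
Let $s_0\in]0,1]$ and $\kappa_0\ge0$. There is an admissible solution with parameter $s\le s_0$ such that either $\kappa=\kappa_0$, or $s=s_0$ and $\kappa<\kappa_0$.
\end{prop}

\begin{proof}
\textbf{Step 1.} A truncated problem.

Let $\Pi$ be the projection of $\R$ onto $[0,s_0]$. Given $(s,A,B)\in\R\times C^1(\overline\cyl)^2$, we put $\hat s=\Pi(s)$ and $\hat\sigma=\min\{1,\max\{\frac{A+B}2,\sigma_{\hat s}\}\}$. We define $\mathcal T(s,A,B)=(s',A',B')$ by
\[
-\Delta A'=2W\hat\sigma(1-\hat\sigma)-\frac{|\n A|^2}{2\hat\sigma}\ \text{ in }\cyl,\qquad A'=A_{\hat s}\ \text{ on }\p\cyl,
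\]
by the same problem with $B$ in place of $A$, and by
\[
s'=\Pi\Big(\hat s+\kappa_0-\frac1{8\pi}\int_{\{t=L\}}\p_t(B-A)\,d\theta\Big).
\]
By $W^{2,4}$ estimates, $\mathcal T$ is continuous and compact.

Suppose that $(s,A,B)=\alpha\mathcal T(s,A,B)$ with $\alpha\in[0,1]$. Then $s\in[0,s_0]$ and
\[
0\le-\Delta A+\alpha\frac{|\n A|^2}{2\hat\sigma}\le\|W\|_\infty .
\]
The first inequality shows that $A$ attains its minimum on $\p\cyl$. The second one bounds $-\Delta A$, hence $A$, from above. By Lemma \ref{LemAC}, $A$ is bounded in $C^1(\overline\cyl)$ independently of $\alpha$, and so is $B$. Schaefer's theorem provides a fixed point $(s,A,B)$ of $\mathcal T$.

\medskip\noindent\textbf{Step 2.} The truncation is not active.

By \eqref{Syst} with $W=0$, the function $Z=A-A_s$ satisfies
\[
-\Delta Z+\frac{\n(A+A_s)}{2\hat\sigma}\cdot\n Z=2W\hat\sigma(1-\hat\sigma)+\frac{|\n A_s|^2}2\Big(\frac1{\sigma_s}-\frac1{\hat\sigma}\Big)\ge0,
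\]
and it vanishes on $\p\cyl$. Hence $A\ge A_s$. Similarly $B\ge B_s$, and so $\sigma:=\frac{A+B}2\ge\sigma_s$. On the open set $\{\sigma>1\}$ we have $\hat\sigma=1$ and $\Delta\sigma\ge0$, so this set is empty. Therefore $\hat\sigma=\sigma$. By elliptic regularity and Lemma \ref{LemSyst}, we have obtained an admissible solution.

Finally, $s=\Pi(s+\kappa_0-\kappa)$. If $\kappa<\kappa_0$, this forces $s=s_0$. If $\kappa>\kappa_0$, it forces $s=0$ and then $\kappa=0$, which is absurd.
\end{proof}

\subsection{Consequences of the key argument: proof of Theorem \ref{Thm1}}
Let $u$ be an admissible solution with $0<I\le1$. By \eqref{Lin}, we have $A>1-I\ge0$ and $B>1-I\geq0$ in $\cyl$. So, by Lemma \ref{LemSplit}, every $v\in\Jt$ with degrees $(\kappa',\kappa')$ satisfies
\begin{equation}\label{Tangent}
E(v)\ge E(u)+2\pi I(\kappa'-\kappa),\quad\text{with equality only if $v/u$ is constant.}
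\end{equation}

We apply Proposition \ref{PropConstr} with $s_0=s_*$ and $\kappa_0>2/L$. In view of \eqref{KapBound}, it gives an admissible solution $u_*$ with current $1$. This solution is unique up to a phase, as we see by writing \eqref{Tangent} for two such solutions in both orders. We define
\[
\beta=\text{the degree of }u_* .
\]
The bounds on $\beta$ follow from \eqref{KapBound}.

Let $1\le n\le\beta$ be an integer. We apply Proposition \ref{PropConstr} with $s_0=s_*$ and $\kappa_0=n$. The second alternative would give $\beta<n$. So there is an admissible solution $u_n\in\J_{n,n}$ with current $I\in]0,1]$. By \eqref{Tangent}, it is the unique minimizer in $\J_{n,n}$ up to a phase.

Now let $v\in\J_{p,n}$ with $p>n$, and let $w=v/u_n$. By \eqref{Jac} we have $\int|\p w|^2\ge\pi(p-n)>0$. Hence \eqref{Split} gives
\[
E(v)-E(u_n)>\pi I(p-n)+(1-I)\int_\cyl|\p w|^2\ge\pi(p-n).
\]
Together with Proposition \ref{PropKnown}.2, this proves the second assertion for $p>q$. For $q>p$ we exchange the roles of $(A,\p w)$ and $(B,\pb w)$. \qed

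\section{Non existence result}\label{SecNon}

In this section we prove Theorem \ref{Thm2}. We assume that $L\le1/250$, so that $\beta\ge1/L\ge250$, and we let $k=\lfloor\beta\rfloor$.

\subsection{Strategy of the proof}
We are going to minimize $F$ over the whole of $\J$. By Lemma \ref{LemSplit}, the minimizer of $F$ in $\Jt$ is $u_*$. So the natural candidates in $\J$ are the admissible solutions of degrees $k$ and $k+1$.

Their currents are close to $1$ but in general differ from $1$, and this creates an error term. Up to a small remainder, this term equals $2\pi(I-1)$ times a degree computed on a well chosen interior circle. Since degrees are integers, it has the right sign for at least one of the two candidates.

\subsection{A lower bound when the current is close to one}
We denote by $\|\cdot\|$ the norm of $L^2(0,2\pi)$, and for $w\in\Jt$ we let
\[
G(w)=\int_\cyl\Big(1-\frac tL\Big)|\p w|^2+\frac tL|\pb w|^2 .
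\]
We say that $t_0\in[\frac L4,\frac{3L}4]$ is \emph{good for $w$} if $\gamma=w(t_0,\cdot)$ belongs to $H^1_{\rm loc}(\R)$ and $\|\gamma'\|^2\le36\,G(w)/L$.

\begin{lem}\label{LemGood}
Let $w\in\Jt$ and $G=G(w)$. The points of $[\frac L4,\frac{3L}4]$ which are not good for $w$ form a set of measure less than $L/6$. At a good point we have $\|1-|\gamma|\|\le11\sqrt{LG}$, and thus $\|1-|\gamma|\|\,\|\gamma'\|\le66\,G$.
\end{lem}

\begin{proof}
For $a=t/L\in[\frac14,\frac34]$, the Cauchy-Schwarz inequality gives
\[
|\p_\theta w|^2=|\p w-\pb w|^2\le\frac{(1-a)|\p w|^2+a|\pb w|^2}{a(1-a)} .
\]
Hence $\int_{L/4}^{3L/4}\|\p_\theta w\|^2dt\le\frac{16}3G$, and the bad set has measure at most $\frac4{27}L$.

Let $t_0$ be good. Since $G$ is invariant under $t\mapsto L-t$, we may assume that $t_0\ge L/2$. Let $\zeta=w-\gamma$ and $M=\max_{t_0\le t\le L}\|\zeta(t,\cdot)\|$. We have $\p_tw=2\pb w-i\p_\theta w$ and
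\[
\int_0^{2\pi}\zeta\wedge(\p_\theta w+\gamma')\,d\theta=K_w(t)-K_w(t_0).
\]
Using \eqref{Jac} we find, for almost every $t>t_0$,
\begin{align*}
\frac12\frac d{dt}\|\zeta\|^2&=\int_0^{2\pi}\big(2\zeta\cdot\pb w-\zeta\wedge\gamma'\big)d\theta+K_w(t)-K_w(t_0)\\
&\le M\big(2\|\pb w\|+\|\gamma'\|\big)+2\int_{t_0}^t\|\p w\|^2 .
\end{align*}
We integrate in $t$ and use the three bounds
\[
\int_{t_0}^L\|\pb w\|\le\sqrt{LG},\qquad(L-t_0)\|\gamma'\|\le3\sqrt{LG},\qquad\int_{t_0}^L(L-t)\|\p w\|^2\le LG .
\]
This gives $M^2\le10M\sqrt{LG}+4LG$, hence $M\le11\sqrt{LG}$. Since $|w(L,\cdot)|=1$, we have $\|1-|\gamma|\|\le M$.
\end{proof}

\begin{lem}\label{LemNear}
Let $u$ be an admissible solution with $|I-1|\le1/250$. Let $v\in\Jt$ and $w=v/u$.
\begin{enumerate}
\item If $I=1$, then $F(v)-F(u)\ge G(w)$.
\item Let $t_0$ be good for $w$ and assume that $|v(t_0,\cdot)|\ge2/5$. Let $2\pi d$ be the increase of the argument of $v(t_0,\cdot)$ over one period. Then
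\[
F(v)-F(u)\ge\frac1{25}G(w)+2\pi(I-1)(d-\kappa).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $I_{1/2}<0.9$ and $I_{3/4}>1.05$, the parameter $s$ of $u$ lies in $[\frac12,\frac34]$. The function $c_s$ in \eqref{Lin} is concave, because its derivative is $4(1-I_s)$, and it exceeds $1$ at both ends of this interval. Therefore
\[
A+I-1\ge1-t/L,\qquad B+I-1\ge t/L .
\]
By \eqref{Split},
\[
F(v)-F(u)\ge\frac{I-1}2\big(K_w(0)+K_w(L)\big)+\int_\cyl A|\p w|^2+B|\pb w|^2,
\]
and the first assertion follows. By \eqref{Jac}, the right-hand side equals
\begin{align*}
(I-1)K_w(t_0)&+\int_{\{t>t_0\}}(A+I-1)|\p w|^2+(B-I+1)|\pb w|^2\\
&+\int_{\{t<t_0\}}(A-I+1)|\p w|^2+(B+I-1)|\pb w|^2 .
\end{align*}
For $t>t_0\ge L/4$ we have $B-I+1\ge\frac tL-\frac2{250}\ge\frac{242}{250}\frac tL$. The symmetric bound holds for $A-I+1$ when $t<t_0$. Thus
\[
F(v)-F(u)\ge\tfrac{242}{250}\,G(w)+(I-1)K_w(t_0).
\]
Since $|u|\le1$, the curve $\gamma=w(t_0,\cdot)$ satisfies $|\gamma|\ge2/5$. By Lemma \ref{LemGood},
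\[
|K_w(t_0)-2\pi(d-\kappa)|=\Big|\int_0^{2\pi}\frac{|\gamma|^2-1}{|\gamma|^2}\,\gamma\wedge\gamma'\Big|\le\frac72\|1-|\gamma|\|\,\|\gamma'\|\le231\,G(w).
\]
The second assertion follows, because $(242-231)/250>1/25$.
\end{proof}

\subsection{The solutions of degrees $k$ and $k+1$}

\begin{lem}\label{LemTwo}
There are admissible solutions $u_k$ and $u_{k+1}$, of degrees $k$ and $k+1$, whose currents lie in $[1-\frac1{250},1]$ and in $[1,1+\frac1{250}]$ respectively. Moreover
\begin{equation}\label{Gap}
\min\{F(u_k),F(u_{k+1})\}\le F(u_*)+\pi/1000 .
\end{equation}
\end{lem}

\begin{proof}
In this proof we only consider admissible solutions with current in $]0,1+\frac1{250}]$. For such a solution, \eqref{Tangent} holds for every smooth $v\in\Jt$ with $|v|\ge2/5$. We already know this if $I\le1$, and it follows from Lemma \ref{LemNear}.2 if $I>1$. Note that admissible solutions have modulus at least $1/\cosh1>2/5$.

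Let $u=\rho\,{\rm e}^{i\varphi}$ and $u'$ be two of these solutions, with degrees $\kappa,\kappa'$ and currents $I,I'$. Writing \eqref{Tangent} in both orders we get
\[
(I-I')(\kappa-\kappa')>0\quad\text{unless $u'/u$ is constant.}
\]
Next we compare $u'$ with $\rho\,{\rm e}^{i\kappa'\varphi/\kappa}$, which has the same degree. By \eqref{Tangent} and \eqref{Kin},
\begin{equation}\label{Scale}
E(u')\le E(u)+\pi\frac I\kappa(\kappa'^2-\kappa^2).
\end{equation}
Adding the symmetric inequality gives $(I/\kappa-I'/\kappa')(\kappa'-\kappa)\ge0$. With $u'=u_*$, these two monotonicity properties show that
\begin{equation}\label{Between}
I\text{ lies between }1\text{ and }\kappa/\beta .
\end{equation}

We apply Proposition \ref{PropConstr} with $I_{s_0}=1+\frac1{250}$ and $\kappa_0=j\in\{k,k+1\}$. In the second alternative, \eqref{Between} would give $\kappa\ge\beta+\beta/250\ge\beta+1\ge j$, a contradiction. So we obtain a solution $u_j$ of degree $j$, and \eqref{Between} gives the bounds on its current.

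Finally, \eqref{Scale} with $u=u_*$ and $u'=u_j$ reads $F(u_j)\le F(u_*)+\pi(j-\beta)^2/\beta$. One of the two values of $j$ satisfies $|j-\beta|\le1/2$, and \eqref{Gap} follows.
\end{proof}

\subsection{Conclusion}
We let $N=k+1$ if $F(u_{k+1})\le F(u_k)$, and $N=k$ otherwise.

\begin{prop}\label{PropGlobal}
If $v\in\J$ and $F(v)\le F(u_N)$, then $v$ is equal to $u_k$ or to $u_{k+1}$ up to a phase.
\end{prop}

\begin{proof}
By Lemma \ref{LemGood}, there is a point $t_0$ which is good for the three maps $v/u_*$, $v/u_k$ and $v/u_{k+1}$. By Lemma \ref{LemNear}.1 and \eqref{Gap}, we have $G:=G(v/u_*)\le\pi/1000$.

Let $y=1-|v/u_*|(t_0,\cdot)$. This function is periodic, so Lemma \ref{LemGood} gives
\[
\max y^2\le\frac{\|y\|^2}{2\pi}+\|y\|\,\|y'\|\le67\,G<\frac14 .
\]
Since $|u_*|\ge1/\cosh s_*>4/5$, we get $|v(t_0,\cdot)|\ge2/5$. Let $d\in\Z$ be the degree of $v(t_0,\cdot)$.

We choose $u=u_k$ if $d\le k$, and $u=u_{k+1}$ if $d\ge k+1$. In both cases $(I-1)(d-\kappa)\ge0$. By Lemma \ref{LemNear}.2,
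\[
0\ge F(v)-F(u)\ge G(v/u)/25 .
\]
Thus $v/u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
By Proposition \ref{PropKnown}.3 and conjugation, we may assume that $p,q\ge1$. If $\min(p,q)\le k$, we apply Theorem \ref{Thm1}. If $\min(p,q)\ge k+1$, then $\mt(p,q)\le\mt(N,N)\le F(u_N)$ by Proposition \ref{PropKnown}.2. By Proposition \ref{PropGlobal} these inequalities are equalities, and a minimizer in $\J_{p,q}$ has to be $u_{k+1}$ up to a phase. So a minimizer exists if and only if $p=q=k+1=N$.
\end{proof}

\section{Existence result for unbalanced degrees}\label{SecUnbal}

In this section we prove Theorem \ref{Thm3}.

\subsection{Strategy of the proof}
Let $\D=B(0,1)$. For $b\in]0,1[$ we set
\[
\Lambda=\int_\D\frac{(1-|z|^2)^2}{|1-bz|^4},\qquad\eta=\Lambda^{-2/3},\qquad\lambda=\frac{16\pi(2-\eta)^4}\Lambda,\qquad V(z)=\frac\lambda{|1-bz|^4}.
\]
By Fatou's lemma, $\Lambda\to\infty$ as $b\to1$. We shall fix $b$ close to $1$ and then take $R$ small. Let
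\[
\Phi(z)=\frac{z-b}{1-bz},\qquad\dom=\Phi(\Ar),\qquad\e^2=\frac{(1-b^2)^2}{\lambda R}.
\]
Then $\dom$ is the unit disc minus a small closed disc, and $\e\to\infty$ as $R\to0$. We transport the problem to $\Ar=\{R<|z|<1\}$, where
\[
E(v)=\int_\Ar\frac12|\n v|^2+\frac{RV}4(1-|v|^2)^2 .
\]

In this section $\p=\p_z$ and $\pb=\p_{\overline z}$, and $(r,\theta)$ are polar coordinates. The letters $C,c$ denote positive absolute constants. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $R\to0$ with $b$ fixed. The circle $\Gamma=\{|z|=\sqrt R\}$ divides $\Ar$ into an outer part $\Ar^+$ and an inner part $\Ar^-$.

As in \cite{BR}, we argue by induction on the degree. The induction starts because $\mt(1,1)<0$. To continue it we need the hypothesis of Proposition \ref{PropKnown}.5, for a range of $R$ which does not depend on $p$. We obtain it from a Pohozaev type identity whose multiplier depends on the solution itself. None of the estimates below involves the degrees.

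\subsection{An upper bound and the limit $R\to0$}
We use Fourier series, as in \cite{BM0}. Let $a_n$ and $a_n'$ be the Fourier coefficients of $v\in\J_{p,q}$ on $\{|z|=1\}$ and on $\{|z|=R\}$. Then $\sum|a_n|^2=\sum|a_n'|^2=1$, $p=\sum n|a_n|^2$ and $q=\sum n|a_n'|^2$. The harmonic map with the same boundary values as $v$ is
\begin{multline}\label{Harm}
\tilde v=a_0+(a_0-a_0')\frac{\ln r}L\\
+\sum_{n\ne0}\frac{a_n\big[r^{|n|}-(R^2/r)^{|n|}\big]+a_n'\big[(R/r)^{|n|}-(Rr)^{|n|}\big]}{1-R^{2|n|}}\,{\rm e}^{in\theta},
\end{multline}
and
\begin{multline}\label{Four}
\frac1{2\pi}\int_\Ar|\n\tilde v|^2-(p+q)=\frac{|a_0-a_0'|^2}L\\
+\sum_{n\ne0}\Big[\big(n\coth(nL)-n\big)(|a_n|^2+|a_n'|^2)-\frac{2n}{\sinh(nL)}\,a_n\cdot a_n'\Big].
\end{multline}

\begin{lem}\label{LemUp}
If $b$ is close to $1$, there is $c_b>0$ such that $\mt(1,1)\le-c_bR$ for small $R$.
\end{lem}

\begin{proof}
Let $a=1-\eta/2$ and $f(z)=\frac{z+a}{1+az}$. Let $v\in\J_{1,1}$ be the harmonic map equal to $f({\rm e}^{i\theta})$ on both circles. Then $|v|\le1$, and $v\to f$ pointwise as $R\to0$. The right-hand side of \eqref{Four} is $-\sum_{n\ge1}\frac{4nR^n}{1+R^n}|a_n|^2$, with $a_1=1-a^2$. Hence
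\[
\limsup_{R\to0}\frac{F(v)}R\le4\pi(1-a^2)^2\Big[\frac\lambda{16\pi}\int_\D\frac{(1-|z|^2)^2}{|1-bz|^4|1+az|^4}-1\Big].
\]
For $\re z\ge0$ we use $|1+az|^{-4}\le(1+a)^{-4}+4|1-z|$ and $1-|z|\le|1-z|\le2|1-bz|$. For $\re z<0$ the integrand is at most $4|1+az|^{-2}$. So the integral is at most $\Lambda(1+a)^{-4}+C\ln(1/\eta)$, and the bracket is at most
\[
\Big(\frac{2-\eta}{2-\eta/2}\Big)^4-1+C\frac{\ln\Lambda}\Lambda\le-\frac14\Lambda^{-2/3}+C\frac{\ln\Lambda}\Lambda .
\]
This is negative for large $\Lambda$.
\end{proof}

We call \emph{low energy solution} a smooth solution $v$ of the semi-stiff problem, of any degrees, such that $|v|\le1$ and $F(v)\le-c_bR$.

\begin{lem}\label{LemLim}
Let $b$ be close to $1$, and let $v=v_R$ be low energy solutions for a sequence $R\to0$. Up to a subsequence and a phase, there is a holomorphic $f:\D\to\D$, with $f(0)>0$ and $\delta:=1-f(0)^2\in]0,2\eta[$, such that:
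\begin{enumerate}
\item $v\to f$ in $C^1_{\rm loc}(\D\setminus\{0\})$ and $\max_\Gamma|v-f(0)|\to0$;
\item $|1-f(b)|\le C\Lambda^{-1/6}$;
\item for small $R$,
\[
\max_\Gamma|\n v|\le C\delta,\qquad\int_{\Ar^+}|\pb v|^2+\int_{\Ar^-}|\p v|^2\le C\delta^2R,\qquad\Big|\int_\Gamma\overline z\,\pb v\,d\theta\Big|\le C\delta R .
\]
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1.} Convergence.

In \eqref{Four}, the term of index $n$ is at least $|a_n|^2+|a_n'|^2$ if $n<0$, and at least $-\frac{4nR^n}{1-R^{2n}}|a_n||a_n'|$ if $n>0$. Since $\tilde v$ has less Dirichlet energy than $v$,
\begin{multline}\label{Low}
\frac{\pi|a_0-a_0'|^2}L+\pi\sum_{n<0}(|a_n|^2+|a_n'|^2)+\frac R4\int_\Ar V(1-|v|^2)^2\\
\le R\big(4\pi|a_1||a_1'|-c_b\big)+O(R^2).
\end{multline}
Along a subsequence, the two boundary traces converge weakly-$*$ in $L^\infty(0,2\pi)$. By \eqref{Low}, the limits are the traces of holomorphic functions $f,f_1:\D\to\overline\D$ with $f(0)=f_1(0)$. We choose the phase so that $f(0)\ge0$. By the Schwarz-Pick lemma, $|f'(0)|\le\delta$ and $|f_1'(0)|\le\delta$.

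We have $\Delta v=O(R)$, hence $v-\tilde v=O(R)$ by the maximum principle. By interior estimates, $\n(v-\tilde v)$ tends to $0$ on $\Gamma$ and on compact subsets of $\D\setminus\{0\}$. Assertion (1) now follows from \eqref{Harm}. The same formula gives
\[
\max_\Gamma|\n\tilde v|\le\frac{|a_0-a_0'|}{L\sqrt R}+C\sum_{n\neq0}|n|R^{(|n|-1)/2}(|a_n|+|a_n'|)\le C\delta+o(1),
\]
the first term being $O(L^{-1/2})$ by \eqref{Low}.

\medskip\noindent\textbf{Step 2.} The limit is close to $1$.

Passing to the limit in \eqref{Low} we get
\begin{equation}\label{Pot}
\int_\D V(1-|f|^2)^2<16\pi\delta^2 .
\end{equation}
In particular $\delta>0$, so $|f|<1$ and the first bound in (3) holds. The Schwarz-Pick lemma gives
\begin{equation}\label{SP}
1-|f(z)|^2\ge\frac{(1-|f(0)|^2)(1-|z|^2)}{(1+|f(0)|)^2}.
\end{equation}
Inserting this in \eqref{Pot}, we find $\lambda\Lambda<16\pi(1+f(0))^4$. This means that $f(0)>1-\eta$, and so $\delta<2\eta$.

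Let $x\in[0,b]$. On the disc $B(x,\frac{1-x}2)$ we have $|1-bz|\le\frac52(1-x)$ and, by the Schwarz-Pick lemma, $1-|f|^2\ge\frac13(1-|f(x)|^2)$. Restricting \eqref{Pot} to this disc, we obtain
\[
|f'(x)|\le\frac{1-|f(x)|^2}{1-x}\le\frac{C\delta}{\sqrt\lambda}\le C\Lambda^{-1/6}.
\]
We integrate over $[0,b]$ and get (2).

\medskip\noindent\textbf{Step 3.} The last two bounds.

By the degree formula,
\[
F(v)=2\int_{\Ar^+}|\pb v|^2+2\int_{\Ar^-}|\p v|^2+\frac R4\int_\Ar V(1-|v|^2)^2-\int_\Gamma(v-v_\Gamma)\wedge\p_\theta v\,d\theta,
\]
where $v_\Gamma$ is the mean value of $v$ on $\Gamma$. On $\Gamma$ we have $|v-v_\Gamma|+|z||\n v|\le C\delta\sqrt R$. Since $F(v)\le0$, the second bound in (3) follows.

For $\xi\in\C$ we consider the M\"obius vector field $X(\zeta)=\xi-\overline\xi\zeta^2$, which is tangent to $\Sph$. On $\{|z|=R\}$ the boundary conditions show that $z\p v$ is a real multiple of $v$, so that $X(v)\cdot z\p v=0$. We apply Stokes' formula in $\Ar^-$ to
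\[
\pb\big(\overline{X(v)}\,\p v\big)=\overline{X'(v)}\,|\p v|^2+\tfrac14\overline{X(v)}\,\Delta v
\]
and take real parts. As $\int_{\Ar^-}|\Delta v|=O(R^2)$, we get $|\int_\Gamma X(v)\cdot z\p v\,d\theta|\le C|\xi|\delta^2R$ for small $R$. Replacing $X(v)$ by $X(v_\Gamma)$ produces an error of the same size.

The real linear map $\xi\mapsto X(v_\Gamma)$ satisfies $|X(v_\Gamma)|\ge(1-|v_\Gamma|^2)|\xi|\ge\delta|\xi|/2$, and in particular it is onto. Therefore $|\int_\Gamma z\p v\,d\theta|\le C\delta R$. This is the last bound, because $z\p v-\overline z\,\pb v=-i\p_\theta v$.
\end{proof}

\subsection{A Pohozaev type identity}
We first choose the multiplier. For $\varrho\in]0,1[$ and $\zeta\in\overline\D$, let $\psi(\zeta)=\frac{1-\zeta^2}{(1-\varrho\zeta)^2}$. Then
\[
\psi(1)=0,\qquad\re\psi({\rm e}^{i\alpha})=\frac{2(1-\varrho^2)\sin^2\alpha}{|1-\varrho{\rm e}^{i\alpha}|^4}\ge0 .
\]
We define
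\[
T(\zeta)=2\int_0^1(1-x-x|\zeta|^2)\psi(x\zeta)\,dx,\qquad\Theta_0(\zeta)=2\int_0^1(1-x)\psi(x\zeta)\,dx,
\]
and $\Theta=(1-|\zeta|^2)T-\Theta_0$. The function $\Theta_0$ is holomorphic, and
\begin{equation}\label{Theta}
\p_\zeta\Theta=\psi(\zeta)\,\p_\zeta(1-|\zeta|^2)^2 .
\end{equation}
To check \eqref{Theta}, expand $\psi$ in a power series. The monomial $\zeta^n$ contributes $\zeta^n\big(\frac{2|\zeta|^4}{n+2}-\frac{2|\zeta|^2}{n+1}\big)$ to $\Theta$.

As $\varrho\uparrow1$ we have $\psi(x)\uparrow\frac{1+x}{1-x}$ on $[0,1[$, so that $T(1)\to-\infty$. We fix $\varrho$ once and for all such that $T(1)\le-1$. Then
\begin{equation}\label{Tneg}
\re T(\zeta)\le-1+C|1-\zeta|\qquad\text{for }\zeta\in\overline\D .
\end{equation}

\begin{prop}\label{PropSign}
If $b$ is close enough to $1$, there is $R_b>0$ with the following property. For $R<R_b$, every low energy solution $v$ satisfies $v\wedge\p_\theta v<v\cdot\p_rv$ at some point of $\Sph$.
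\end{prop}

\begin{proof}
We argue by contradiction. Assume that, for a sequence $R\to0$, there are low energy solutions such that
\[
\mu:=v\wedge\p_\theta v-v\cdot\p_rv\ge0\quad\text{on }\Sph .
\]
Let $f$ and $\delta$ be given by Lemma \ref{LemLim}, and let $\phi=\overline{\pb v}$. On $\Sph$ the boundary conditions give
\begin{equation}\label{Bdry}
2z\phi=-\mu\overline v,\qquad2z\p v=(\mu+2v\cdot\p_rv)\,v,\qquad v\cdot\p_rv\ge0 .
\end{equation}

\noindent\textbf{Step 1.} Behavior of $\phi$ near the hole.

Let $\gamma_n=\frac1{2\pi}\int_\Gamma z^n\phi\,d\theta$. By Lemma \ref{LemLim}.3, we have $|\gamma_1|\le C\delta R$ and $|\gamma_n|\le C\delta R^{n/2}$ for $n\ge2$. Up to a subsequence, $\gamma_j/R\to\ell_j$ for $j=1,2$, with $|\ell_j|\le C\delta$.

We integrate $\pb(v\phi)=|\phi|^2+\frac14v\Delta\overline v$ over $\Ar^+$. By \eqref{Bdry} and Lemma \ref{LemLim}.3,
\[
-\frac14\int_{\Sph}\mu\,d\theta=\frac12\int_\Gamma zv\phi\,d\theta+O(R)=\pi v_\Gamma\gamma_1+O(R)=O(R).
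\]
Since $2|\phi|=\mu$ on $\Sph$, this gives $\|\phi\|_{L^1(\Sph)}=O(R)$. As $\pb\phi=O(R)$, the Cauchy-Pompeiu formula in $\Ar^+$ reads
\begin{equation}\label{CP}
\phi(z)=\frac1{2\pi i}\int_{\Sph}\frac{\phi(\zeta)}{\zeta-z}\,d\zeta+\sum_{n\ge1}\frac{\gamma_n}{z^n}+O(R).
\end{equation}
We fix $r_0\in]0,\frac12[$ and let $U=\{r_0<|z|<1\}$. By \eqref{CP}, there is $M$ independent of $r_0$ such that
\begin{equation}\label{Pole}
\limsup_{R\to0}\ \max_{|z|=r_0}\Big|\frac\phi R-\frac{\ell_1}z-\frac{\ell_2}{z^2}\Big|\le M .
\end{equation}

\noindent\textbf{Step 2.} The identity.

We use the Hopf differential $H=\phi\,\p v$, which was the main tool of \cite{HR} for the Dirichlet energy. Let $S=1-|v|^2$. The equation gives $\pb H=\frac{RV}8\p(S^2)$. By \eqref{Bdry},
\[
\widetilde\mu:=-\frac4Rz^2H\ \text{ is real on $\Sph$, and }\ \widetilde\mu\ge\frac{\mu^2}R .
\]
Let $Y(z)=(z-b)(1-bz)$. Up to a constant factor, this is the dilation field of the physical disc. It satisfies
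\[
Y=z|1-bz|^2\ \text{ on }\Sph,\qquad\p(VY)=(1-b^2)V .
\]
Let $\Xi$ be holomorphic in $U$ and continuous in $\overline U$. Stokes' formula applied to $\pb(HY\Xi)$ gives
\begin{equation}\label{Poho}
\int_{\Sph}\widetilde\mu\,|1-bz|^2\,\Xi\,d\theta=-\frac4R\int_{\{|z|=r_0\}}zHY\Xi\,d\theta-\int_UVY\Xi\,\p(S^2).
\end{equation}
We first take $\Xi=1$. By \eqref{Pole} and an integration by parts in the last term, the right-hand side is bounded. Hence
\[
\int_{\Sph}\widetilde\mu\,d\theta=O(1),\qquad\|\phi\|_{L^2(\Sph)}=O(\sqrt R).
\]

\noindent\textbf{Step 3.} Identity \eqref{Poho} holds for $\Xi=\psi(v)$, up to an error $o(1)$.

By \eqref{CP} and the Cauchy-Schwarz inequality, $|\phi(z)|\le O(\sqrt R)\,(1-|z|)^{-1/2}$ in $U$. Let
\[
\chi(z)=\frac1\pi\int_U\frac{\pb[\psi(v)](\zeta)}{z-\zeta}\,d^2\zeta .
\]
We have $|\pb[\psi(v)]|\le C|\phi|$, and $\int_\D(1-|\zeta|)^{-1/2}|z-\zeta|^{-1}d^2\zeta$ is bounded uniformly in $z$. So $\chi\to0$ uniformly. Moreover, by Lemma \ref{LemLim}.3,
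\[
\|\p\chi\|_{L^2(\C)}=\|\pb\chi\|_{L^2(\C)}\le C\|\phi\|_{L^2(U)}\to0 .
\]
The function $\Xi=\psi(v)-\chi$ is holomorphic in $U$ and continuous in $\overline U$, so \eqref{Poho} applies to it. The contribution of $\chi$ to the two boundary integrals is $o(1)$, by Step 2 and \eqref{Pole}. Its contribution to the last integral is $o(1)$ after an integration by parts.

\medskip\noindent\textbf{Step 4.} Passing to the limit.

By \eqref{Theta}, we have $|\psi(v)\p(S^2)-\p[\Theta(v)]|\le C|\phi|$. On $\Sph$ we have $\Theta(v)=-\Theta_0(v)$. Therefore
\begin{multline*}
-\int_UVY\psi(v)\p(S^2)=(1-b^2)\int_UV\Theta(v)+\frac\lambda2\int_{\Sph}\frac{\Theta_0(v)}{|1-bz|^2}\,d\theta\\
+\frac12\int_{\{|z|=r_0\}}\overline zVY\Theta(v)\,d\theta+o(1).
\end{multline*}
Since $\pb[\Theta_0(v)]\to0$ in $L^2(U)$, Stokes' formula expresses each Fourier coefficient of $\Theta_0(v)$ on $\Sph$, up to $o(1)$, as an integral over $\{|z|=r_0\}$. Hence $\Theta_0(v)\rightharpoonup\Theta_0(f)$ in $L^2(\Sph)$.

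Let $g=f\circ\Phi^{-1}$, so that $g(0)=f(b)$. By the Poisson formula and the mean value property,
\[
\frac\lambda2\int_{\Sph}\frac{\Theta_0(v)}{|1-bz|^2}\,d\theta\to\frac{\pi\lambda}{1-b^2}\,\Theta_0(f(b))=\frac\lambda{1-b^2}\int_\D\Theta_0(g).
\]
A change of variables also gives $(1-b^2)\int_\D V\Theta(f)=\frac\lambda{1-b^2}\int_\D\Theta(g)$.

We now take real parts in the identity of Step 3. The left-hand side is non negative, because $\widetilde\mu\ge0$ and $\re\psi(v)\ge0$ on $\Sph$. We let $R\to0$ and then $r_0\to0$. Setting $Q=Yf'\psi(f)$ and using \eqref{Pole}, we obtain
\begin{equation}\label{Final}
0\le-8\pi\re\big[\ell_1Q(0)+\ell_2Q'(0)\big]+\frac\lambda{1-b^2}\int_\D(1-|g|^2)\re T(g).
\end{equation}

\noindent\textbf{Step 5.} Last computations.

For $|z|\le1/2$ the Schwarz-Pick lemma gives $|f'|+|1-f|\le C\delta$. Since $\psi(1)=0$, we have $|Q|\le C\delta^2$ there. So the first term in \eqref{Final} is at most $C\delta^3$.

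Let $\delta_1=1-|g(0)|^2$ and $g=\sum g_nz^n$. Applying \eqref{SP} to $f$ and to $g$, we get
\[
\delta_1\ge\frac{(1-b^2)\delta}4,\qquad\int_\D(1-|g|^2)\ge\frac{\pi\delta_1}8 .
\]
We have $\sum_{n\ge1}|g_n|^2\le\delta_1$, and also $|g_n|\le\delta_1$ for $n\ge1$ (Wiener's inequality). Hence
\[
\int_\D|g-g_0|^2=\pi\sum_{n\ge1}\frac{|g_n|^2}{n+1}\le\pi\delta_1\sum_{n\ge1}\frac{|g_n|}{n+1}\le\pi\delta_1^{3/2}.
\]
Since $1-|g|^2\le\delta_1+2|g-g_0|$, it follows that $\int_\D(1-|g|^2)|g-g_0|\le C\delta_1^{3/2}$. By Lemma \ref{LemLim}.2, both $|1-g_0|$ and $\delta_1$ are at most $C\Lambda^{-1/6}$. So, for large $\Lambda$, \eqref{Tneg} gives
\[
\int_\D(1-|g|^2)\re T(g)\le-\big(1-C|1-g_0|\big)\frac{\pi\delta_1}8+C\delta_1^{3/2}\le-\frac{\delta_1}4\le-\frac{(1-b^2)\delta}{16}.
\]
Thus \eqref{Final} implies $\lambda\delta\le C\delta^3$. But $\lambda\ge c/\Lambda$ and $0<\delta^2\le4\Lambda^{-4/3}$. This is a contradiction as soon as $\Lambda$ exceeds an absolute constant.
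\end{proof}

\subsection{Proof of Theorem \ref{Thm3}}
We fix $b$ as in Proposition \ref{PropSign}. We then take $R<R_b$ so small that $\e>\e_0$ and $\mt(1,1)\le-c_bR$. For $p\ge1$ we have $\mt(p,1)\le-c_bR$, whereas $\mt(p',0)=0$ for all $p'\ge0$. By Proposition \ref{PropKnown}.4 and the monotonicity of $\mt$, the infimum $m_\e(p,1)$ is attained provided that
\begin{equation}\label{Induc}
\mt(p,1)<\mt(p-1,1).
\end{equation}

This inequality holds for $p=1$, because $\mt(0,1)=0$. Assume that it holds for some $p\ge1$, and let $v$ be a minimizer in $\J_{p,1}$. Then $v$ is a low energy solution. Propositions \ref{PropSign} and \ref{PropKnown}.5 give \eqref{Induc} for $p+1$. So $m_\e(p,1)$ is attained for every $p\ge1$.

Finally, by Lemma \ref{LemLim}.1, if $R$ is small enough then every low energy solution is uniformly close on $\Gamma$ to a constant of modulus at least $1-\eta$. It has degree $0$ on $\Gamma$. Hence a minimizer in $\J_{p,1}$ vanishes both in $\Ar^+$ and in $\Ar^-$. \qed

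\section{Comments and perspectives}

The proofs of Theorems \ref{Thm1} and \ref{Thm2} use nothing about $W$ except its smoothness and its sign. For positive degrees they therefore apply to every smooth non negative weight in front of the potential, and to every doubly connected surface.

The constant $500\pi$ in Theorem \ref{Thm2} is certainly far from optimal, although Theorem \ref{Thm3} shows that some condition is necessary. The range which we do not classify is
\[
\capa(\dom)<500\pi\quad\text{and}\quad\min(p,q)>\beta .
\]
Two questions in this range seem natural. The first one is whether the conclusion of Theorem \ref{Thm2} holds in every \emph{concentric} annulus, since the proof of Theorem \ref{Thm3} relies on the hole being close to the outer boundary. The second one is whether minimizers can exist when $p\ne q$ and $\min(p,q)\ge2$. In our example the potential is negligible near the hole, so the argument only raises the degree on the outer boundary.

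\end{document}
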